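\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ordo}{\mathcal O}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}

\title{A Short Proof of the Eulerian Hydrodynamic Limit for\\
Systems with Several Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof of the theorem of T\'oth and
Valk\'o on one-dimensional particle systems with several conservation
laws: the Euler equations are hyperbolic, the thermodynamic entropy is
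a convex Lax entropy, and local equilibrium propagates along smooth
solutions. The Onsager relations are read off from stationarity on
three sites. A linear system on two sites yields a bounded correction
to the relative entropy, after which the error term is
\emph{exactly quadratic} in the deviation from local equilibrium. The
one-block estimate, the equivalence of ensembles and large deviation
principles are not needed. The proof also bounds the relative entropy
by a constant multiple of its initial value plus $N^{2/3}$.
\end{abstract}

\section{Introduction}
\label{section:intro}

We consider the nearest neighbour particle systems with several
conserved quantities introduced by T\'oth and Valk\'o \cite{tv}. They
found that the macroscopic fluxes of these systems obey Onsager type
relations, and deduced the Eulerian hydrodynamic limit in the smooth
regime by the relative entropy method of Yau \cite{yau}. For the
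hardest steps they refer to the general theory, see \cite{kl}. There
the microscopic flux is replaced by a function of the block averages
of the conserved quantities. This is the one-block estimate, which
rests on a compactness argument and on the equivalence of ensembles.
The remainder is then controlled by a large deviation bound.

We keep Yau's entropy balance, but never make this replacement. Small
entropy production implies directly that nearby spins are almost
exchangeable. So a function of two neighbouring spins may be replaced
by a quadratic form in the \emph{empirical distribution} of a block.
Expanded around local equilibrium, the form which occurs in the entropy
balance has a linear term, coming from the quantities which are not
conserved. We cancel this term by adding a bounded corrector to the
entropy. What remains is the square of a centred average, and
Hoeffding's inequality finishes the proof. Irreducibility is used
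through two elementary facts about functions of one and two spins, and
microcanonical measures do not appear.

The ingredients have predecessors. The use of entropy production goes
back to Guo, Papanicolaou and Varadhan \cite{gpv}. That the Onsager
relations follow from stationarity and the conservation laws is known
in much greater generality, see Grisi and Sch\"utz \cite{gs} and Spohn
\cite{spohn}; Lemma \ref{lem:OR} is a three-site version of this
principle. The corrector is the analogue of the first term of the
Hilbert and Chapman--Enskog expansions of kinetic theory. Correctors
are also familiar in relative entropy proofs on the diffusive scale,
see Esposito, Marra and Yau \cite{emy}. Comparing a pair of spins with
the empirical distribution is the idea behind the finite de Finetti
theorem of Diaconis and Freedman \cite{df}. The closest earlier
argument is the main lemma of Jara and Menezes \cite{jm}. For weakly
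asymmetric exclusion, where the error term is quadratic from the start,
they spread out its factors at the expense of the Dirichlet form and
apply a subgaussian bound. See also \cite{xz} and the recent notes
\cite{seth} for asymmetric exclusion models. The contribution of this
paper is the reduction of the whole class of \cite{tv} to such a
quadratic situation. We know of no earlier proof for this class which
avoids the one-block estimate. The quantitative estimates of Valk\'o
\cite{valko}, for perturbations of equilibrium, assume a uniform
spectral gap bound, which is not needed here.

Section \ref{section:models} describes the models and section
\ref{section:hdl} states the theorem. The proof is in section
\ref{section:proof}. Beyond calculus and linear algebra it quotes only
Hoeffding's inequality, the entropy inequality and Gr\"onwall's lemma.
Section \ref{section:other} records a variant of the hypotheses.

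\section{Microscopic models}
\label{section:models}

\subsection{State space, conserved quantities}

Let $\T:=\R/\Z$ and $\T^N:=\Z/N\Z$, $N\ge2$. Spins take values in a
finite set $\Omega$, and configurations are written
$\omega=(\omega_j)_{j\in\T^N}\in\Omega^N$. The conserved quantities
form a vector
\[
\xi=(\xi^1,\dots,\xi^n):\Omega\to\Z^n,
\qquad \xi_j:=\xi(\omega_j).
\]
The functions $1,\xi^1,\dots,\xi^n$ are assumed linearly independent,
and $\cA\subset\R^\Omega$ denotes their span. The Theorem of \cite{tv}
is the case $n=2$; the value of $n$ plays no role below.

\subsection{Rate function, infinitesimal generator}

On each bond $(j,j+1)$ the pair of spins $(a,b)$ jumps to $(c,d)$ at
rate $r(a,b;c,d)\ge0$. The conditions of \cite{tv} are the following.
\begin{enumerate}[(A)]
\item
$r(a,b;c,d)>0$ implies $\xi(a)+\xi(b)=\xi(c)+\xi(d)$.
\item
On each torus $\T^N$, the level sets of $\sum_j\xi_j$ are irreducible.
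\item
For some probability measure $\pi>0$ on $\Omega$ and all $a,b,c,d$,
\[
\pi(a)\pi(b)\,r(a,b;c,d)=\pi(d)\pi(c)\,r(d,c;b,a).
\]
\item
The total rates $R(a,b):=\sum_{c,d}r(a,b;c,d)$ satisfy
\[
R(a,b)+R(b,c)+R(c,a)=R(b,a)+R(c,b)+R(a,c).
\]
\end{enumerate}
For a function $F$ on $\Omega^2$ put
\begin{align*}
\cL F(a,b)&:=\sum_{c,d}r(a,b;c,d)\big(F(c,d)-F(a,b)\big),\\
\Gamma F(a,b)&:=\sum_{c,d}r(a,b;c,d)\big(F(c,d)-F(a,b)\big)^2,
\end{align*}
so that $\Gamma F=\cL(F^2)-2F\cL F$. We write $\cL_j$ and $\Gamma_j$
for these operations acting on the variables $(\omega_j,\omega_{j+1})$.
The generator of the process is $L:=\sum_{j\in\T^N}\cL_j$. For a
function $f$ on $\Omega$ we put
\[
\hat f(a,b):=f(a)+f(b).
\]

\subsection{Stationary measures}

For $\theta\in\R^n$ let
\[
G(\theta):=\log\sum_a\pi(a)e^{\theta\cdot\xi(a)},
\qquad
\pi_\theta(a):=\pi(a)e^{\theta\cdot\xi(a)-G(\theta)} .
\]
The product measure $\pi^N_\theta$ is stationary for every $N\ge2$.
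Indeed, by (A), condition (C) holds for $\pi_\theta$ too. Hence the net
flow of probability into $\omega$ is
\[
\pi^N_\theta(\omega)\sum_j
\big(R(\omega_{j+1},\omega_j)-R(\omega_j,\omega_{j+1})\big).
\]
Fixing $c$ in (D) gives $R(b,a)-R(a,b)=\rho(b)-\rho(a)$ with
$\rho(a):=R(a,c)-R(c,a)$, so the sum telescopes to zero. We write
$\pi^N:=\pi^N_0$.

\subsection{Expectations}

Let $\E_\theta$ denote expectation for independent spins of law
$\pi_\theta$. Then $u(\theta):=\E_\theta\xi=\nabla G(\theta)$, and
$G''(\theta)$ is the covariance matrix of $\xi$, which is positive
definite. So $\nabla G$ is a diffeomorphism onto an open subset $\cU$
of the convex hull of $\xi(\Omega)$. This subset is the whole interior,
since for interior $u$ the function $G(\theta)-\theta\cdot u$ tends to
infinity with $|\theta|$ and so has a minimum. Denote the inverse map
by $\theta(u)$. The \emph{thermodynamic entropy}
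$S(u):=\sup_\theta(\theta\cdot u-G(\theta))$ satisfies on $\cU$
\[
\nabla S(u)=\theta(u),\qquad S''(u)=G''(\theta(u))^{-1}>0 .
\]
The microscopic and macroscopic fluxes are
\[
\phi(a,b):=\sum_{c,d}r(a,b;c,d)\big(\xi(d)-\xi(b)\big),
\qquad
\Phi(u):=\E_{\theta(u)}\phi ,
\]
and $D(u)$ is the Jacobian matrix of $\Phi$. With
$\phi_j:=\phi(\omega_j,\omega_{j+1})$, condition (A) gives
$L\xi_j=\phi_{j-1}-\phi_j$.

\section{The hydrodynamic limit}
\label{section:hdl}

\subsection{Notations}

Let $u:[0,T]\times\T\to\cU$ be a $C^2$ solution of
\begin{equation}
\label{eq:pde}
\pt u+\px\Phi(u)=0,
\end{equation}
and let $\theta(t,x):=\theta(u(t,x))$. We denote by $u_j$, $\theta_j$,
$\px\theta_j$, $\pt\theta_j$ the values of these functions at
$(t,j/N)$. Given an initial law $\mu^N_0$ on $\Omega^N$, the law at
macroscopic time $t$ and the local equilibrium measure are
\[
\mu^N_t:=\mu^N_0e^{NtL},
\qquad
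\nu^N_t:=\prod_{j\in\T^N}\pi_{\theta_j}.
\]
Finally, $H(\mu|\nu):=\sum_\omega\mu(\omega)
\log\big(\mu(\omega)/\nu(\omega)\big)$ and
$H^N(t):=H(\mu^N_t|\nu^N_t)$.

\subsection{The main result}

\begin{theorem*}
Assume (A), (B), (C) and (D).
\begin{enumerate}[(i)]
\item
The system \eqref{eq:pde} is hyperbolic: $D(u)$ is diagonalizable over
$\R$ for every $u\in\cU$. The strictly convex function $S$ is a Lax
entropy: there is a function $J$ on $\cU$ with
$\nabla J=D^\top\nabla S$.
\item
For every solution $u$ as above there is a constant $C$ such that, for
all $N$ and all initial laws,
\[
\sup_{0\le t\le T}H^N(t)\le C\big(H^N(0)+N^{2/3}\big).
\]
In particular, $H^N(0)=o(N)$ implies $H^N(t)=o(N)$ uniformly on
$[0,T]$.
\end{enumerate}
\end{theorem*}

\noindent{\bf Remark:}
Apart from the rate, this is the Theorem of \cite{tv}. The further
assumption $H(\mu^N_0|\pi^N)=\Ordo(N)$ made there holds automatically.
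The domain in (i) is written there as a rectangle. It has to be read as
$\cU$, the set on which $\theta(u)$ and the fluxes are defined; compare
\cite{valko}.

\begin{corollary*}
If $H^N(0)=o(N)$, then for $t\in[0,T]$ and continuous
$\varphi:\T\to\R$ the average $N^{-1}\sum_j\varphi(j/N)\xi_j$ converges
in mean square, under $\mu^N_t$, to $\int_\T\varphi(x)u(t,x)\,dx$.
\end{corollary*}

\section{Proof}
\label{section:proof}

In subsection \ref{subs:first} we differentiate the entropy. In
subsection \ref{subs:OR} we prove the Onsager relations and part (i).
Subsection \ref{subs:irred} extracts what we need from irreducibility,
subsection \ref{subs:corr} constructs the corrector, and subsection
\ref{subs:last} closes the estimate.

The symbol $\E$ without subscript is expectation under $\mu^N_t$. The
constants $C$, and those implied by $\Ordo(\cdot)$, depend only on the
model, on $T$ and on the solution $u$.

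\subsection{First transformations}
\label{subs:first}

Let $h:=d\mu^N_t/d\pi^N$ and $I_j:=\int\Gamma_j\sqrt h\,d\pi^N$. For
$t>0$ the density $h$ is positive on the irreducible classes charged by
$\mu^N_0$. It vanishes on the other classes, which we ignore. Thus
$H^N$ is continuous on $[0,T]$ and continuously differentiable for
$t>0$. The inequality
\[
x\log(y/x)\le2\sqrt x(\sqrt y-\sqrt x)=y-x-(\sqrt y-\sqrt x)^2
\]
and the identity $\int Lh\,d\pi^N=0$ give
\[
\frac{d}{dt}H(\mu^N_t|\pi^N)=N\int h\,L\log h\,d\pi^N
\le-N\sum_jI_j .
\]
By the definition of $\nu^N_t$,
\[
H^N(t)=H(\mu^N_t|\pi^N)
-\sum_j\big(\theta_j\cdot\E\xi_j-G(\theta_j)\big).
\]
Differentiate, using $\frac{d}{dt}\E\xi_j=N\E(\phi_{j-1}-\phi_j)$, and
sum by parts. Since
$N(\theta_{j+1}-\theta_j)=\px\theta_j+\Ordo(1/N)$, we get
\begin{equation}
\label{eq:first}
\frac{d}{dt}H^N\le-N\sum_jI_j
-\sum_j\E\big(\px\theta_j\cdot\phi_j
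+\pt\theta_j\cdot(\xi_j-u_j)\big)+C .
\end{equation}

\subsection{The Onsager relations and their consequences}
\label{subs:OR}

Fix $\theta$ and $u=u(\theta)$, and put $\bar\xi_j:=\xi_j-u$ and
$s:=\bar\xi_1+\bar\xi_2$. Differentiating
$\Phi(u(\theta))=\E_\theta\phi_1$ with respect to $\theta$ gives
\begin{equation}
\label{eq:DG}
DG''=\E_\theta\big(\phi_1s^\top\big).
\end{equation}

\begin{lemma}
\label{lem:OR}
The matrix $DG''$ is symmetric.
\end{lemma}

\begin{proof}
On the torus with sites $1,2,3$ consider
\[
F:=\bar\xi_1^\alpha\bar\xi_2^\beta-\bar\xi_1^\beta\bar\xi_2^\alpha
=s^\alpha\bar\xi_2^\beta-s^\beta\bar\xi_2^\alpha .
\]
The function $\cL_2F$ is linear in $\bar\xi_1$, with coefficients
depending only on $\omega_2,\omega_3$. So $\E_\theta\cL_2F=0$. In the
same way $\cL_3F$ is linear in $\bar\xi_2$, and $\E_\theta\cL_3F=0$.
Jumps on the bond $(1,2)$ preserve $s$. Hence, by stationarity,
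\[
0=\E_\theta LF=\E_\theta\cL_1F
=\E_\theta\big(s^\alpha\phi_1^\beta-s^\beta\phi_1^\alpha\big).
\qedhere
\]
\end{proof}

It follows that $S''D=S''(DG'')S''$ is symmetric. So $D$ is
self-adjoint for the scalar product defined by $S''$, and is
diagonalizable over $\R$. The lemma also says that the vector field
$\theta\mapsto\Phi(u(\theta))$ on $\R^n$ has a symmetric Jacobian, so it
is the gradient of a function $V(\theta)$. Then
$J:=\theta\cdot\Phi-V(\theta)$ satisfies $dJ=\theta\cdot d\Phi$, that
is, $\nabla J=D^\top\nabla S$. This proves part (i).

We return to the solution $u(t,x)$. The symmetry of $S''D$ gives
\[
\pt\theta=-S''D\,\px u=-D^\top S''\px u=-D^\top\px\theta .
\]
Moreover $\sum_j\px\theta_j\cdot\Phi(u_j)=\Ordo(1)$, because this is
$N$ times a Riemann sum of the $C^1$ function $\px V(\theta)$, whose
integral over $\T$ is zero. Therefore \eqref{eq:first} becomes
\begin{equation}
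\label{eq:second}
\frac{d}{dt}H^N\le-N\sum_jI_j
-\sum_j\px\theta_j\cdot\E\,w_{\theta_j}(\omega_j,\omega_{j+1})+C,
\end{equation}
where, with $u=u(\theta)$,
\[
w_\theta(a,b):=\phi(a,b)-\Phi(u)-D(u)\big(\xi(a)-u\big).
\]
Clearly $\E_\theta w_\theta=0$, and by \eqref{eq:DG} also
$\E_\theta(w_\theta s^\top)=DG''-DG''=0$. In other words,
\begin{equation}
\label{eq:orth}
\E_\theta\big(\hat f\,w_\theta\big)=0
\qquad\text{for all }f\in\cA .
\end{equation}

\subsection{Consequences of irreducibility}
\label{subs:irred}

\begin{lemma}
\label{lem:irred}
(a) If $F:\Omega^2\to\R$ and $\Gamma F=0$, then $F$ is symmetric.\\
(b) If $g:\Omega\to\R$ and $\Gamma\hat g=0$, then $g\in\cA$.
\end{lemma}

\begin{proof}
(a) Regard $F$ as a function on the configurations of the two-site
torus. By assumption, jumps on the first bond preserve $F$. A jump on
the second bond takes $(a,b)$ to $(c,d)$ at rate $r(b,a;d,c)$. If this
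rate is positive, then $r(c,d;a,b)>0$ by (C), so this jump preserves
$F$ too. By (B), $F(a,b)=F(b,a)$.

(b) On any torus $\sum_jg(\omega_j)$ is conserved, so by (B) it is a
function of $\sum_j\xi_j$. Let $z\in\Z^\Omega$ be orthogonal to $\cA$.
As $\sum_az(a)=0$, any large torus carries two configurations whose
numbers of spins equal to $a$ differ by $z(a)$, for every $a$. They
have the same value of $\sum_j\xi_j$, so $\sum_az(a)g(a)=0$. Since
$\xi$ is integer valued, such vectors $z$ span $\cA^\perp$. Hence
$g\in\cA$.
\end{proof}

Let $\sigma_j$ exchange the spins at $j$ and $j+1$, and put
\[
e_j:=\sum_\omega\big|\mu^N_t(\sigma_j\omega)-\mu^N_t(\omega)\big|
=\int|h\circ\sigma_j-h|\,d\pi^N .
\]
For all $F:\Omega^2\to\R$ we have
\[
\E_0\big(F(\omega_2,\omega_1)-F(\omega_1,\omega_2)\big)^2
\le C\,\E_0\Gamma F .
\]
Indeed, both sides are nonnegative quadratic forms on a
finite-dimensional space, and by Lemma \ref{lem:irred}(a) the left one
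vanishes wherever the right one does. Apply this to $\sqrt h$ as a
function of $(\omega_j,\omega_{j+1})$, and integrate over the other
spins. Together with the Schwarz inequality this gives
\begin{equation}
\label{eq:swap}
\sum_je_j^2\le
4\sum_j\int\big(\sqrt{h\circ\sigma_j}-\sqrt h\big)^2d\pi^N
\le C\sum_jI_j .
\end{equation}

\subsection{A corrector}
\label{subs:corr}

To a function $k$ on $\Omega^2$ we associate the quadratic form
\[
k[p]:=\sum_{a,b}k(a,b)p(a)p(b),\qquad p\in\R^\Omega .
\]

\begin{lemma}
\label{lem:corr}
There is a function $g_\theta:\Omega\to\R^n$, depending smoothly on
$\theta$, such that $k_\theta:=\cL\hat g_\theta-w_\theta$ satisfies
\[
k_\theta[p]=k_\theta[p-\pi_\theta]
\qquad\text{for all }p\in\R^\Omega .
\]
\end{lemma}

\begin{proof}
We treat each component of $w_\theta$ separately. If $F$ is symmetric,
then on the two-site torus $LF(a,b)=\cL F(a,b)+\cL F(b,a)$. So, by
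stationarity,
\begin{equation}
\label{eq:two}
\E_\theta\cL F=0\qquad\text{for symmetric }F .
\end{equation}
Fix a linear complement $\cB$ of $\cA$ in $\R^\Omega$. Consider the
square linear system, for an unknown $g\in\cB$,
\begin{equation}
\label{eq:system}
\E_\theta\big(\hat f\,\cL\hat g\big)
=\E_\theta\big(\hat f\,w_\theta\big)
\qquad\text{for all }f\in\cB .
\end{equation}
If $g$ solves the homogeneous system, then \eqref{eq:two} with
$F=\hat g^2$ gives
$\E_\theta\Gamma\hat g=-2\E_\theta(\hat g\,\cL\hat g)=0$. By Lemma
\ref{lem:irred}(b), $g\in\cA\cap\cB=\{0\}$. So \eqref{eq:system} has a
unique solution $g_\theta$, which is smooth in $\theta$ by Cramer's
rule.

The equation in \eqref{eq:system} also holds for $f\in\cA$. Its right
side then vanishes by \eqref{eq:orth}. Its left side vanishes by
\eqref{eq:two}, since $\hat f\,\cL\hat g=\cL(\hat f\hat g)$ by (A). Thus
$\E_\theta(\hat fk_\theta)=0$ for every $f\in\R^\Omega$. For
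$f=p/\pi_\theta-1/2$ this expectation is precisely
$k_\theta[p]-k_\theta[p-\pi_\theta]$.
\end{proof}

Put $\gamma_j:=\px\theta_j\cdot g_{\theta_j}$ and
$K_j:=\px\theta_j\cdot k_{\theta_j}$. These are the values at $(t,j/N)$
of $C^1$ functions of $(t,x)$. Define the corrected entropy
\[
\widetilde H^N(t):=H^N(t)+\frac1N\sum_j\E\,\gamma_j(\omega_j)
=H^N(t)+\Ordo(1).
\]
The time derivative of the added term is
\[
\sum_j\E\,\cL_j\big(\gamma_j(\omega_j)+\gamma_{j+1}(\omega_{j+1})\big)
+\Ordo(1)
=\sum_j\E\,\cL\hat\gamma_j(\omega_j,\omega_{j+1})+\Ordo(1).
\]
Adding this to \eqref{eq:second} we obtain
\begin{equation}
\label{eq:third}
\frac{d}{dt}\widetilde H^N\le-N\sum_jI_j
+\sum_j\E\,K_j(\omega_j,\omega_{j+1})+C .
\end{equation}

\subsection{End of proof}
\label{subs:last}

Let $l:=\lceil N^{1/3}\rceil$. Cut $\T^N$ into $\lfloor N/l\rfloor$
disjoint blocks of $l$ consecutive sites, leaving fewer than $l$ sites
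over. For a block $B=\{i,\dots,i+l-1\}$ put
\[
p_B(a):=\frac1l\,\#\{j\in B:\omega_j=a\},
\qquad
\bar p_B:=\frac1l\sum_{j\in B}\pi_{\theta_j},
\qquad
e_B:=\sum_{j\in B}e_j .
\]

Any ordered pair $(j,j')$ of distinct sites of $B$ can be brought to
$(i,i+1)$ by nearest neighbour transpositions, using each bond of $B$ at
most three times: move the left site to $i$, move the right one to
$i+1$, and exchange them if necessary. A transposition on the bond
$(m,m+1)$ changes $\E K_i(\omega_j,\omega_{j'})$ by at most
$e_m\max|K_i|$. Hence
\[
\E K_i(\omega_j,\omega_{j'})
=\E K_i(\omega_i,\omega_{i+1})+\Ordo(e_B),
\qquad j\ne j'\text{ in }B .
\]
Since $K_i[p_B]=l^{-2}\sum_{j,j'\in B}K_i(\omega_j,\omega_{j'})$, it
follows that
\[
\sum_{j\in B}\E K_i(\omega_j,\omega_{j+1})
=l\,\E K_i[p_B]+\Ordo(le_B+1).
\]
The term $\Ordo(1)$ accounts for the diagonal $j=j'$ and for the bond
leaving $B$. By Lemma \ref{lem:corr}, and because
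$\bar p_B=\pi_{\theta_i}+\Ordo(l/N)$,
\[
K_i[p_B]=K_i[p_B-\pi_{\theta_i}]\le C|p_B-\bar p_B|^2+Cl/N .
\]
Also $K_j=K_i+\Ordo(l/N)$ for $j\in B$. Summing over the blocks and the
leftover sites, we get
\begin{equation}
\label{eq:blocks}
\sum_j\E K_j(\omega_j,\omega_{j+1})
\le C\Big(\sum_Bl\,\E|p_B-\bar p_B|^2+l\sum_je_j+\frac Nl+l\Big).
\end{equation}

For the first sum on the right we use two classical inequalities.
Hoeffding's inequality \cite{hoeffding} states that the average $Y$ of
$l$ independent $[0,1]$-valued variables satisfies
$\mathbf P\big(l(Y-\bar Y)^2>y\big)\le2e^{-2y}$ for $y\ge0$, where
$\bar Y$ is the mean of $Y$. The entropy inequality, which is Jensen's
inequality for the logarithm, states that
$\int Z\,d\mu\le H(\mu|\nu)+\log\int e^Zd\nu$. Fix $a\in\Omega$. Under
$\nu^N_t$ the variables $Z_B:=l\,(p_B(a)-\bar p_B(a))^2$ are
independent, and
\[
\int e^{Z_B}d\nu^N_t\le1+\int_0^\infty e^y\cdot2e^{-2y}\,dy=3 .
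\]
Taking $Z=\sum_BZ_B$ and then summing over $a$ gives
\begin{equation}
\label{eq:square}
\sum_Bl\,\E|p_B-\bar p_B|^2
\le|\Omega|\Big(H^N(t)+\frac Nl\log3\Big).
\end{equation}
For the second sum, the Schwarz inequality and \eqref{eq:swap} give
\begin{equation}
\label{eq:young}
Cl\sum_je_j\le C'l\Big(N\sum_jI_j\Big)^{1/2}
\le N\sum_jI_j+C''l^2 .
\end{equation}

Insert \eqref{eq:blocks}, \eqref{eq:square} and \eqref{eq:young} in
\eqref{eq:third}. The terms $N\sum_jI_j$ cancel, and
\[
\frac{d}{dt}\widetilde H^N\le C\Big(H^N+\frac Nl+l^2\Big).
\]
Since $\widetilde H^N-H^N=\Ordo(1)$ and $l=\lceil N^{1/3}\rceil$,
integration yields
\[
H^N(t)\le H^N(0)+CN^{2/3}+C\int_0^tH^N(t')\,dt' .
\]
Gr\"onwall's lemma proves part (ii). \qed

\medskip
For the Corollary take
$Z:=\varepsilon N^{-1}
\big(\sum_j\varphi(j/N)(\xi^\alpha_j-u^\alpha_j)\big)^2$.
If $\varepsilon>0$ is small enough, depending only on $\varphi$ and
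$\xi$, the same two inequalities give $\E Z\le H^N(t)+\log3=o(N)$. The
claim follows, since the Riemann sums of $\varphi u$ converge. \qed

\section{Other forms of the conditions}
\label{section:other}

Condition (B) was used on the two-site torus in Lemma
\ref{lem:irred}(a). This is only a convenience. The Theorem remains true
if (B) is replaced by irreducibility on long open segments, the form
used in block estimates:
\begin{enumerate}
\item[(B$'$)]
For all large $m$, any two words in $\Omega^m$ with the same value of
$\sum_j\xi_j$ are joined by a sequence of jumps, or reversed jumps, on
the bonds $(1,2),\dots,(m-1,m)$.
\end{enumerate}
Indeed, a finite chain with a positive stationary measure has only
closed communicating classes, so (B$'$) implies (B) for large $N$. This
suffices for subsection \ref{subs:first} and for Lemma
\ref{lem:irred}(b). Bounded values of $N$ need no argument, as
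$H^N\le CN$. Now fix one large $m$. By (B$'$), a function $F$ on
$\Omega^m$ with $\Gamma_1F=\dots=\Gamma_{m-1}F=0$ is symmetric in its
first two variables. Comparing quadratic forms on $\R^{\Omega^m}$ as
before gives $e_j^2\le C(I_j+\dots+I_{j+m-2})$, and summing over $j$
gives \eqref{eq:swap}. The rest of the proof is unchanged.

Under (B$'$), conditions (C) and (D) serve only to make the measures
$\pi^N_\theta$, $N\ge2$, stationary. They may then be replaced by this
property.

\end{document}
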